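\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\swapnumbers
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}

\DeclareMathOperator{\pf}{pf}
\DeclareMathOperator{\Up}{Up}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\intr}{int}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Z}{\mathfrak{Z}}

\title{Goldblatt-Thomason Theorems without Naturality}
\author{Claude}
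\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We weaken the naturality hypothesis of de Groot's Goldblatt-Thomason theorem for dialgebraic intuitionistic logics, and show that neighbourhood semantics meets the weaker hypothesis in every signature, although it may fail the original one. We deduce Goldblatt-Thomason theorems for elementary classes, including one for Fischer Servi's logic, and a description of the axiomatic classes of an arbitrary dialgebraic intuitionistic logic.
\end{abstract}

%==========================================================
\section{Introduction}

One measure of the expressive power of a logic is its collection of \emph{axiomatic} classes, the classes of frames singled out by the validity of some formulae. Goldblatt and Thomason~\cite{GT} characterised these among the elementary classes of Kripke frames: they are the classes that are closed under disjoint unions, generated subframes and p-morphic images, and that reflect ultrafilter extensions. Intuitionistic logic has a similar theorem, with prime filters in the role of ultrafilters~\cite{Rod,Gol}.

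Kurz and Rosick\'y~\cite{KR} extended the result to coalgebras, and de Groot~\cite{dG} to modal intuitionistic logics whose frames are dialgebras for a functor. The theorem of~\cite{dG} has two hypotheses. Prime filter extensions must be induced by a \emph{natural} transformation $\tau$, and the class in question must be closed under them. More recent theorems treat the constructive modal logic CK, using segment extensions~\cite{dGSC}, and bi-intuitionistic logic~\cite{BKO}. For classical neighbourhood frames, Yamamoto~\cite{Yam} has a theorem on elementary classes, under the assumption that the modality is monotone.

Naturality is a real restriction. For the non-normal intuitionistic modal logic of~\cite{DGO} we show that no natural $\tau$ exists, and that the theorem stated for this logic in~\cite[Sec.~4.3]{dG} has a counterexample. So naturality can neither be arranged in general nor simply be omitted.

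We replace it by a weaker requirement, that of an \emph{extension system}. The resulting Thm.~\ref{thm:gt} contains the main theorem of~\cite{dG}. We then construct an extension system for neighbourhood semantics, with modalities of any arity and with no monotonicity assumption. We call its extensions \emph{limit extensions}. Closure under them follows from closure under suitable ultrapowers and p-morphic images, which gives Thm.~\ref{thm:elem}:
\begin{center}\it
An elementary class of intuitionistic neighbourhood frames, in any signature,\\
is axiomatic if and only if it reflects limit extensions and is closed under\\
disjoint unions, generated subframes and p-morphic images.
\end{center}
This remains true relative to many subclasses. Examples are the monotone frames, the classical neighbourhood frames for any set of non-iterative axioms, and the birelational frames for Fischer Servi's logic IK. The last case was left open in~\cite[Sec.~5]{dG}. Finally, Thm.~\ref{thm:free} characterises the axiomatic classes with no hypothesis on the functor, the modalities or the class, at the price of a more elaborate closure condition.

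Several ingredients have a history. Extending an arbitrary operation by approximating its arguments is the idea behind the $\sigma$- and $\pi$-extensions of Gehrke and J\'onsson~\cite{GJ}, which are known not to be functorial in general~\cite{BBdG}. Finite approximation and compactness underlie the completeness and canonicity theorems of Lewis~\cite{Lew} and Surendonk~\cite{Sur} for non-iterative logics. The use of saturated models is due to Fine~\cite{Fine} and van Benthem~\cite{vB}, and our ultrapowers are particular quasi-ultrapowers in the sense of~\cite{LPSS}. The new step is to approximate by finite-range maps that leave closed sets invariant. Such approximations can be transported along quotients and subspaces (Lem.~\ref{lem:lift}), and that is all Birkhoff's theorem requires.

Sec.~\ref{sec:cin} presents the obstruction. Sec.~\ref{sec:general} develops approximations and proves the general theorems, and Sec.~\ref{sec:app} applies them. Three proofs are deferred to the appendix.

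%==========================================================
\section{Non-Normal Modal Intuitionistic Logic}\label{sec:cin}

We write $\Up(X)$ for the Heyting algebra of upsets of a poset $X$, and $\intr D=\{x\mid \up x\subseteq D\}$ for $D\subseteq X$. A \emph{p-morphism} is a map $f$ with $f[\up x]=\up f(x)$ for all $x$. Inverse images along p-morphisms commute with $\intr$.

For a Heyting algebra $A$, let $\pf A$ be its poset of prime filters, and $\theta(a)=\{p\in\pf A\mid a\in p\}$. We use the following facts from Esakia duality~\cite{Esa}. The sets $\theta(a)\setminus\theta(b)$ form a base for a Stone topology on $\pf A$, whose clopen upsets are the sets $\theta(a)$. The operation $\intr$ preserves clopen sets, and $\up$ preserves closed sets. A homomorphism $h$ induces a continuous p-morphism $\pf h=h^{-1}$. This map is surjective if $h$ is injective, and an embedding if $h$ is surjective.

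\begin{definition}[\cite{DGO,dG}]
A \emph{CIN-frame} is a poset $X$ with maps $N_\Box,N_\Diamond\colon X\to\wp\wp X$ such that $x\le y$ implies $N_\Box(x)\subseteq N_\Box(y)$ and $N_\Diamond(x)\supseteq N_\Diamond(y)$. The modalities act on upsets by
\[
\Box a=\{x\mid a\in N_\Box(x)\},\qquad \Diamond a=\{x\mid X\setminus a\notin N_\Diamond(x)\}.
\]
A \emph{morphism} is a p-morphism $f\colon X\to X'$ such that $D\in N'(f(x))$ iff $f^{-1}(D)\in N(x)$, for both neighbourhood functions $N$, all $x\in X$ and all $D\subseteq X'$.
\end{definition}

Generated subframes and p-morphic images are given by injective and surjective morphisms, and disjoint unions are coproducts. The transformation $\tau$ proposed in~\cite[Sec.~4.3]{dG} yields the extension of $X$ that is based on $\pf\Up(X)$ and has
\begin{equation}\label{eq:old}
N_\Box(q)=\{\theta(a)\mid\Box a\in q\},\qquad
N_\Diamond(q)=\{\pf\Up(X)\setminus\theta(a)\mid\Diamond a\notin q\}.
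\end{equation}

\begin{proposition}\label{prop:counter}
There is a class of CIN-frames that is closed under disjoint unions, generated subframes, p-morphic images and the extension~\eqref{eq:old}, and reflects this extension, but is not axiomatic.
\end{proposition}
\begin{proof}
Call a nonempty upset $c$ \emph{recurrent} if $c\subseteq\Box c$. Let $\K$ consist of the frames without recurrent sets. Under a morphism, every nonempty preimage of a recurrent set is recurrent. So $\K$ is closed under disjoint unions and p-morphic images. An injective morphism sends recurrent sets to recurrent sets, which gives closure under generated subframes. In~\eqref{eq:old} every $\Box$-neighbourhood has the form $\theta(a)$, so the recurrent sets of the extension are exactly the $\theta(a)$ with $a$ recurrent. Hence a frame is in $\K$ iff its extension is.

Let $\Z$ be the discretely ordered set $\omega$ with $N_\Diamond(n)=\emptyset$ and $\Box a=\{n+1\mid n\in a\}$. No nonempty set has its least element in $\Box$ of itself, so $\Z\in\K$. Let $\X$ be the one-point frame with $N_\Diamond(*)=\emptyset$ and $\Box a=a$. Then $\X\notin\K$. The finite and cofinite sets form a subalgebra of the algebra of upsets of $\Z$. Sending cofinite sets to $\{*\}$ and finite sets to $\emptyset$ is a homomorphism onto the algebra of $\X$. Thus $\X$ validates every formula that $\Z$ validates.
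\end{proof}

It follows that this $\tau$ is not natural, and no other choice does better. Indeed, in~\cite{dG} the domain of $\tau_A$ is the set of prime filters of the free distributive lattice on symbols $\Box a,\Diamond a$ ($a\in A$). These are pairs of subsets of $A$. Taking the $\Box$-component of $\tau_A(Q,\emptyset)$, a natural $\tau$ as required there would give families of the following kind.

\begin{proposition}\label{prop:nonat}
There are no families $W_A(Q)\subseteq\wp(\pf A)$, indexed by Heyting algebras $A$ and subsets $Q\subseteq A$, such that
\begin{enumerate}[(i)]
\item $\theta(a)\in W_A(Q)$ iff $a\in Q$;
\item $D\in W_A(h^{-1}(Q))$ iff $(\pf h)^{-1}(D)\in W_B(Q)$, for all homomorphisms $h\colon A\to B$, all $Q\subseteq B$ and all $D\subseteq\pf A$.
\end{enumerate}
\end{proposition}

The proof is in the appendix. It uses only Boolean algebras, so the obstruction is also present in classical neighbourhood semantics.

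%==========================================================
\section{A General Goldblatt-Thomason Theorem}\label{sec:general}

After fixing the framework (Sec.~\ref{sec:frames}) we introduce approximations (Sec.~\ref{sec:approx}). They serve as parameters for prime filter extensions (Sec.~\ref{sec:pe}) and ultrapowers (Sec.~\ref{sec:ultra}). The main theorems are in Sec.~\ref{sec:gt}.

\subsection{Languages and Frames}\label{sec:frames}

Let $\Lambda$ be a set of modal operators of finite arity, added to the language of intuitionistic logic. An \emph{algebra} is a Heyting algebra with an arbitrary operation of the right arity for each $\heartsuit\in\Lambda$.

\begin{definition}[\cite{dG}]
Let $T$ be a functor from posets with p-morphisms to posets with monotone maps. Let each $n$-ary $\heartsuit\in\Lambda$ be equipped with a \emph{predicate lifting}, that is, a natural family of maps $\lambda_X\colon\Up(X)^n\to\Up(TX)$.

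A \emph{$T$-frame} (or dialgebra) $\X$ is a poset $X$ with a monotone map $\gamma\colon X\to TX$. A \emph{morphism} is a p-morphism $f$ with $Tf\circ\gamma=\gamma'\circ f$. The \emph{complex algebra} $\X^+$ is $\Up(X)$ with the operations $\heartsuit(\vec a)=\gamma^{-1}(\lambda_X(\vec a))$. A formula is \emph{valid} in $\X$ if it evaluates to $\top$ under every assignment in $\X^+$.
\end{definition}

Disjoint unions, generated subframes and p-morphic images are defined as in Sec.~\ref{sec:cin}, and CIN-frames are an instance of this definition. The complex algebra of a disjoint union is the product of the complex algebras. Inverse image along a morphism is a homomorphism, which is surjective for injective morphisms and injective for surjective ones. So the three constructions preserve validity~\cite[Secs.~3.2 and~3.3]{dG}.

Write $\Th\K$ for the set of formulae valid throughout a class $\K$. Then $\K$ is axiomatic iff it contains every frame that validates $\Th\K$. Birkhoff's variety theorem~\cite{Bir} takes the following form.

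\begin{lemma}\label{lem:birk}
Let $\K$ be closed under disjoint unions. Every algebra that validates $\Th\K$ is a homomorphic image of a subalgebra of $\Z^+$ for some $\Z\in\K$.
\end{lemma}
\begin{proof}
An equation $s=t$ holds in an algebra iff $s\leftrightarrow t$ is valid. So the algebra lies in $HSP\{\X^+\mid\X\in\K\}$. The product involved is the complex algebra of a disjoint union.
\end{proof}

\begin{definition}
A \emph{neighbourhood frame} is a poset $X$ with an operation $\Up(X)^n\to\Up(X)$ for each $n$-ary $\heartsuit\in\Lambda$. A morphism is a p-morphism whose inverse image map preserves these operations.
\end{definition}

These are the $T$-frames for $TX=\prod_{\heartsuit}\wp(\Up(X)^{n_\heartsuit})$, ordered by inclusion: take $\gamma(x)_\heartsuit=\{\vec a\mid x\in\heartsuit(\vec a)\}$. For any functor $T$, a $T$-frame $\X$ has an \emph{underlying} neighbourhood frame $\X^\circ$ with the same complex algebra.

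\subsection{Approximations}\label{sec:approx}

We treat duals of algebras and ultrapowers of frames together.

\begin{definition}
A \emph{space} $E$ is a poset with \emph{admissible} and \emph{closed} subsets, of one of two kinds.
\begin{enumerate}[(i)]
\item The \emph{dual space} $\pf A$ of an algebra $A$. The admissible sets are the clopen sets, and closed has its topological meaning. The admissible upsets form an algebra, isomorphic to $A$ via $\theta$.
\item An \emph{ultrapower space} $Z^I/\mu$ of a frame $\Z$, where $\mu$ is an ultrafilter on $I$. Both the admissible and the closed sets are the \emph{internal} sets, those of the form $\prod_i M_i/\mu$ with $M_i\subseteq Z$. The admissible upsets form an algebra, identified with $(\Z^+)^I/\mu$.
\end{enumerate}
A \emph{map of spaces} $f\colon E\to F$ is a p-morphism such that preimages of admissible sets are admissible, images of closed sets are closed, and $f^{-1}$ is a homomorphism between the algebras of admissible upsets.
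\end{definition}

In both kinds of space the admissible sets form a field of sets that is closed under $\intr$. Admissible sets and singletons are closed. Closed sets are preserved by finite intersections and by $\up$. For every algebra homomorphism $h$, the map $\pf h$ is a map of spaces.

\begin{definition}
Let $G(E)$ be the set of functions $g\colon E\to E$ with finite range and admissible fibres. They need not be monotone. We say that $g$ \emph{preserves} $C$ if $g[C]\subseteq C$. An \emph{approximation} on $E$ is an ultrafilter $\U$ on $G(E)$ such that every closed set is preserved by $\U$-almost all $g$.

Let $f\colon E\to F$ be a map of spaces. Approximations $\U$ on $E$ and $\V$ on $F$ are \emph{$f$-compatible} if for all $U\in\U$ and $V\in\V$ there are $g\in U$ and $g'\in V$ with $fg=g'f$.
\end{definition}

\begin{lemma}\label{lem:exist}
Any finitely many closed subsets of $E$ are preserved by some $g\in G(E)$. Consequently every space has an approximation.
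\end{lemma}
\begin{proof}
In an ultrapower space, the given sets generate a finite partition into internal sets. Send each cell to one of its points.

In a dual space, choose for each $x$ a clopen neighbourhood $O_x$ that is disjoint from those given sets that do not contain $x$. Take a finite subcover $O_{x_1},\dots,O_{x_m}$, and let $g(y)=x_j$ for the least $j$ with $y\in O_{x_j}$. If $y$ lies in a given set $C$, then $O_{x_j}$ meets $C$, so $x_j\in C$.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $f\colon E\to F$ be a map of spaces.
\begin{enumerate}[(i)]
\item If $f$ is surjective, every approximation $\V$ on $F$ is $f$-compatible with some approximation on $E$.
\item If $f$ is injective and $E,F$ are dual spaces, every approximation $\U$ on $E$ is $f$-compatible with some approximation on $F$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For $V\in\V$ put $V^\sharp=\{g\in G(E)\mid fg=g'f\text{ for some }g'\in V\}$. Any approximation that contains all the sets $V^\sharp$ is compatible with $\V$. These sets form a downward directed family. So it suffices, given $V$ and a finite family $\C$ of closed subsets of $E$, to find $g\in V^\sharp$ that preserves the members of $\C$. We may assume that $\C$ contains $E$ and is closed under intersections.

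The sets $f[C]$ with $C\in\C$ are closed, so some $g'\in V$ preserves all of them. The finitely many fibres of $g'f$ are admissible. By Lem.~\ref{lem:exist}, some $k\in G(E)$ preserves these fibres and the members of $\C$.

For $y$ in the range of $k$, let $C_y$ be the least member of $\C$ that contains $y$. Then $g'f(y)\in f[C_y]$, so we can choose $s(y)\in C_y$ with $f(s(y))=g'f(y)$. Put $g=sk\in G(E)$. Then $fg=g'fk=g'f$. If $x\in C\in\C$, then $k(x)\in C$, and so $g(x)\in C_{k(x)}\subseteq C$.

(ii) Identify $E$ with a closed subspace of $F$. As in (i), it suffices to show the following: given $U\in\U$ and a finite family $\C$ of closed subsets of $F$, some $g'\in G(F)$ preserves the members of $\C$ and restricts to a member of $U$.

Choose $g\in U$ preserving all $C\cap E$ with $C\in\C$. The fibres of $g$ are closed in $F$. Choose $k\in G(F)$ preserving these fibres and the members of $\C$. Define $s(y)=g(y)$ for $y\in E$ and $s(y)=y$ otherwise, and put $g'=sk\in G(F)$. Both $s$ and $k$ preserve the members of $\C$, hence so does $g'$. For $x\in E$ the points $x$ and $k(x)$ lie in the same fibre of $g$, so $g'(x)=g(x)$.
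\end{proof}

\subsection{Prime Filter Extensions}\label{sec:pe}

We allow the frame structure on $\pf A$ to depend on an approximation, and ask for naturality only when the approximations match.

\begin{definition}\label{def:system}
Consider the variety generated by the complex algebras of $T$-frames. An \emph{extension system} assigns to each algebra $A$ in this variety and each approximation $\U$ on $\pf A$ a $T$-frame $A_\U$ based on $\pf A$, such that:
\begin{enumerate}[(E1)]
\item $\theta\colon A\to(A_\U)^+$ is a homomorphism;
\item if $h\colon A\to B$ is a homomorphism, and $\U$ on $\pf B$ and $\V$ on $\pf A$ are $(\pf h)$-compatible, then $\pf h\colon B_\U\to A_\V$ is a morphism of $T$-frames.
\end{enumerate}
The \emph{prime filter extensions} of $\X$ are the frames $(\X^+)_\U$.
\end{definition}

\begin{example}\label{exm:tau}
A natural transformation $\tau$ as in~\cite[Sec.~3.4]{dG} gives a functor $A\mapsto A_\tau$ from algebras to $T$-frames for which $\theta$ is a homomorphism~\cite[Lem.~A.1]{dG}. Thus $A_\U:=A_\tau$ is an extension system that ignores $\U$. The only prime filter extension of a frame is then its $\tau$-prime filter extension.
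\end{example}

We now construct an extension system for neighbourhood frames.

\begin{definition}
Let $\U$ be an approximation on a space $E$. For $D\subseteq E$ and $g\in G(E)$, let $D^g=\intr g^{-1}(D)$, which is an admissible upset. For arbitrary subsets $D_1,\dots,D_n$ of $E$ put
\[
\heartsuit_\U(D_1,\dots,D_n)=\{x\in E\mid x\in\heartsuit(D_1^g,\dots,D_n^g)\text{ for $\U$-almost all }g\}.
\]
This is an upset. Restricting the operations $\heartsuit_\U$ to upsets gives a neighbourhood frame $E_\U$, the \emph{limit frame}. The \emph{limit extensions} of a frame $\X$ are the limit frames on $\pf\X^+$.
\end{definition}

\begin{lemma}\label{lem:limit}
Let $\U$ be an approximation on $E$.
\begin{enumerate}[(i)]
\item Let $C$ be closed and $D$ an upset. Then $C\subseteq D$ iff $C\subseteq D^g$ for almost all $g$. Also, $C$ meets $D$ iff $C$ meets $D^g$ for almost all $g$.
\item The admissible upsets form a subalgebra of $(E_\U)^+$.
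\item If $f\colon E\to F$ is a map of spaces and $\U,\V$ are $f$-compatible, then
\[
f^{-1}\heartsuit_\V(D_1,\dots,D_n)=\heartsuit_\U(f^{-1}D_1,\dots,f^{-1}D_n)
\]
for all subsets $D_j\subseteq F$. In particular, $f\colon E_\U\to F_\V$ is a morphism.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $C\subseteq D$ and $g$ preserves $\up C$, then $\up C\subseteq g^{-1}(D)$, so $C\subseteq D^g$. If $C\cap D=\emptyset$ and $g$ preserves $C$, then $C\cap D^g=\emptyset$. The remaining two implications follow by applying these to $\{x\}$, for $x\in C\cap D$ and for $x\in C\setminus D$ respectively.

(ii) If $a$ is an admissible upset, almost all $g$ preserve both $a$ and its complement. For such $g$ we have $a^g=a$.

(iii) Suppose $x$ lies in exactly one of the two sets. Then there are $U\in\U$ and $V\in\V$ such that, for all $g\in U$ and $g'\in V$, exactly one of
\[
f(x)\in\heartsuit(D_1^{g'},\dots,D_n^{g'}),\qquad
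x\in\heartsuit((f^{-1}D_1)^g,\dots,(f^{-1}D_n)^g)
\]
holds. Choose $g\in U$ and $g'\in V$ with $fg=g'f$. As $f^{-1}$ commutes with $\intr$, we have $(f^{-1}D_j)^g=f^{-1}(D_j^{g'})$. Since $f^{-1}$ is a homomorphism on admissible upsets, the two statements are equivalent, a contradiction.
\end{proof}

Items (ii) and (iii) give (E1) and (E2), and hence:

\begin{theorem}\label{thm:system}
For every $\Lambda$, the limit frames $(\pf A)_\U$ form an extension system for neighbourhood frames.
\end{theorem}

\subsection{Ultrapowers}\label{sec:ultra}

A \emph{limit ultrapower} of $\Z$ is a limit frame on an ultrapower space of $\Z$. The following is the usual saturation argument, and is proved in the appendix.

\begin{lemma}\label{lem:sat}
Every frame $\Z$ has an ultrapower space $E$ for which
\[
f\colon E\to\pf\Z^+,\qquad f(y)=\{b\in\Z^+\mid y\in b^I/\mu\},
\]
is a surjective map of spaces.
\end{lemma}

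Together with Lems.~\ref{lem:lift}(i) and~\ref{lem:limit}(iii), this yields:

\begin{proposition}\label{prop:ultra}
Every limit extension of $\Z$ is a p-morphic image, under this map $f$, of a limit ultrapower of $\Z$.
\end{proposition}

As first-order language for neighbourhood frames we use coalgebraic predicate logic~\cite{LPSS}, adapted to upsets. Besides $=$, $\le$, the classical connectives and quantifiers over points, it has formulae
\[
x\,\heartsuit\,\lceil y_1:\alpha_1\rceil\cdots\lceil y_n:\alpha_n\rceil .
\]
Such a formula says that $x\in\heartsuit(\intr M_1,\dots,\intr M_n)$, where $M_j$ is the set of $y_j$ satisfying $\alpha_j$. A class is \emph{elementary} relative to a class $\F$ if it consists of the members of $\F$ that satisfy some set of sentences.

\begin{lemma}\label{lem:los}
A limit ultrapower of $\Z$ satisfies the same sentences as $\Z$.
\end{lemma}
\begin{proof}
We prove \L o\'s's theorem by induction on formulae. Only the modal step is new. By the induction hypothesis, $M_j$ is the internal set given by the sets that $\alpha_j$ defines in the factors. The operation $\intr$ is computed factorwise on internal sets. By Lem.~\ref{lem:limit}(ii), so is $\heartsuit_\U$ on internal upsets.
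\end{proof}

\subsection{The Goldblatt-Thomason Theorem}\label{sec:gt}

\begin{proposition}\label{prop:span}
Fix an extension system, and let $\K$ be closed under disjoint unions. Let $B$ be an algebra that validates $\Th\K$, and $\W$ any approximation on $\pf B$. Then there are $\Z\in\K$, a subalgebra $A$ of $\Z^+$, a surjective homomorphism $A\to B$, and approximations $\U,\V$ such that the dual maps
\[
(\Z^+)_\U\twoheadrightarrow A_\V\leftarrowtail B_\W
\]
are a surjective and an injective morphism of $T$-frames.
\end{proposition}
\begin{proof}
Lem.~\ref{lem:birk} provides $\Z$, $A$ and the surjection. Apply Lem.~\ref{lem:lift}(ii) to $\W$ and $\pf B\to\pf A$ to obtain $\V$. Apply Lem.~\ref{lem:lift}(i) to $\V$ and $\pf\Z^+\to\pf A$ to obtain $\U$. Both maps are morphisms by (E2).
\end{proof}

We say that $\K$ \emph{reflects} prime filter extensions if it contains $\X$ whenever it contains some prime filter extension of $\X$.

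\begin{theorem}\label{thm:gt}
Fix an extension system. Let $\K$ be a class of $T$-frames that contains all prime filter extensions of its members. Then $\K$ is axiomatic if and only if it reflects prime filter extensions and is closed under disjoint unions, generated subframes and p-morphic images.
\end{theorem}
\begin{proof}
Axiomatic classes have the three closure properties by Sec.~\ref{sec:frames}. They reflect prime filter extensions because $\X^+$ embeds in the complex algebra of each extension of $\X$, by (E1).

Conversely, let $\X$ validate $\Th\K$, and let $\W$ be an approximation on $\pf\X^+$. Apply Prop.~\ref{prop:span} with $B=\X^+$. Then $(\Z^+)_\U\in\K$ by hypothesis. Hence $\K$ contains its p-morphic image $A_\V$, and the generated subframe $(\X^+)_\W$ of that image. Reflection gives $\X\in\K$.
\end{proof}

By Exm.~\ref{exm:tau}, this contains the main theorem of~\cite{dG}. The proof puts \emph{every} extension of $\X$ in $\K$. So the theorem also holds for a single operation on frames, namely the one sending $\X$ to the disjoint union of all its prime filter extensions.

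For the elementary version, call a class $\F$ of neighbourhood frames \emph{stable} if it is closed under disjoint unions, generated subframes, p-morphic images and limit ultrapowers. The class of all neighbourhood frames is stable.

\begin{theorem}\label{thm:elem}
Let $\F$ be stable, and let $\K\subseteq\F$ be elementary relative to $\F$, or closed under limit ultrapowers, or closed under limit extensions. Then the following are equivalent:
\begin{enumerate}[(a)]
\item $\K$ consists of the members of $\F$ that validate some set of formulae;
\item $\K$ is closed under disjoint unions, generated subframes and p-morphic images, and contains each $\X\in\F$ that has a limit extension in $\K$.
\end{enumerate}
\end{theorem}
\begin{proof}
That (a) implies (b) follows as before, using the closure properties of $\F$. Assume (b). If $\K$ is elementary relative to $\F$, it is closed under limit ultrapowers by Lem.~\ref{lem:los}. If it is closed under limit ultrapowers, it is closed under limit extensions by Prop.~\ref{prop:ultra}. Now let $\X\in\F$ validate $\Th\K$. By Thm.~\ref{thm:system} and Prop.~\ref{prop:span}, the limit extensions of $\X$ lie in $\K$. Hence $\X\in\K$.
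\end{proof}

The hypotheses of Thm.~\ref{thm:gt} cannot simply be erased.

\begin{example}\label{exm:sharp}
(i) Take $\Lambda=\emptyset$. The posets whose principal upsets are finite form a class with the three closure properties. This class reflects prime filter extensions, since $X$ order-embeds in $\pf\Up(X)$. It is not axiomatic, because intuitionistic logic has the finite model property.

(ii) Let $TX$ be the set of finite subsets of $X$ under reverse inclusion, with direct images and the lifting $\lambda(a)=\{t\mid t\subseteq a\}$. Give the discrete poset $\omega$ the structure $\gamma(n)=\{0,\dots,n\}$. Each set $\Box(\omega\setminus\{k\})$ is finite. So at a non-principal ultrafilter $q$, condition (E1) would force $\gamma(q)$ to contain every principal ultrafilter. Hence $T$ has no extension system.
\end{example}

A theorem without hypotheses therefore needs a different closure condition. The one below is a frame-theoretic form of Birkhoff's theorem, in the spirit of the characterisation of arbitrary axiomatic classes of Kripke frames in~\cite{GT}.

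\begin{definition}
A $T$-frame $\X$ is an \emph{internal subquotient} of a $T$-frame $\Z$ if there are morphisms of neighbourhood frames
\[
\mathfrak Y\xrightarrow{\ f\ }\mathfrak W\xleftarrow{\ e\ }\mathfrak P
\]
with the following properties. The frame $\mathfrak Y$ is a limit ultrapower of $\Z^\circ$, and $\mathfrak P$ is a limit extension of $\X^\circ$. The map $f$ is surjective and $e$ is injective. For every $a\in\X^+$ there is an upset $D$ of $\mathfrak W$ such that $e^{-1}(D)=\theta(a)$ and $f^{-1}(D)$ is internal.
\end{definition}

\begin{theorem}\label{thm:free}
For every functor $T$ and all predicate liftings, a class of $T$-frames is axiomatic if and only if it is closed under disjoint unions and internal subquotients.
\end{theorem}
\begin{proof}
Let $\X$ be an internal subquotient of $\Z$. By Lem.~\ref{lem:limit}(ii), the upsets $D$ with $f^{-1}(D)$ internal form a subalgebra of $\mathfrak W^+$, and $f^{-1}$ embeds this subalgebra in an ultrapower of $\Z^+$. Its image under $e^{-1}$ contains the subalgebra $\theta[\X^+]\cong\X^+$ of $\mathfrak P^+$. So $\X$ validates every formula that $\Z$ validates. This shows that the conditions are necessary.

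Conversely, let $\K$ satisfy them and let $\X$ validate $\Th\K$. Apply Prop.~\ref{prop:span}, with the extension system of Thm.~\ref{thm:system}, to $B=\X^+$ and the class of frames underlying members of $\K$. Precompose the resulting surjection with the one from Prop.~\ref{prop:ultra}, and take $\mathfrak W=A_\V$. For $a\in\X^+$, choose $b\in A$ that is mapped to $a$, and let $D=\theta(b)\subseteq\pf A$. Then $e^{-1}(D)=\theta(a)$ and $f^{-1}(D)=b^I/\mu$. So $\X$ is an internal subquotient of a member of $\K$.
\end{proof}

%==========================================================
\section{Applications}\label{sec:app}

\subsection{Non-Normal Modalities}

We first repair the theorem refuted in Sec.~\ref{sec:cin}, keeping the morphisms of CIN-frames unchanged. For an approximation $\U$ on a space $E$, define
\begin{equation}\label{eq:new}
N_\Box(x)=\{D\subseteq E\mid x\in\Box_\U D\},\qquad
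N_\Diamond(x)=\{E\setminus D\mid D\subseteq E,\ x\notin\Diamond_\U D\}.
\end{equation}
Since $\Box_\U D$ and $\Diamond_\U D$ are upsets, this is a CIN-frame. Its underlying neighbourhood frame is $E_\U$. On dual spaces we use~\eqref{eq:new} to define prime filter extensions, and on ultrapower spaces to define ultrapowers.

\begin{theorem}\label{thm:cin}
Let $\K$ be a class of CIN-frames that is closed under the prime filter extensions, or under the ultrapowers, given by~\eqref{eq:new}. Then $\K$ is axiomatic iff it reflects these prime filter extensions and is closed under disjoint unions, generated subframes and p-morphic images.
\end{theorem}
\begin{proof}
Lem.~\ref{lem:limit}(iii) holds for arbitrary subsets. So a map of spaces with compatible approximations is a CIN-morphism. Hence~\eqref{eq:new} is an extension system, and the map in Prop.~\ref{prop:ultra} is a CIN-morphism. Apply Thm.~\ref{thm:gt}.
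\end{proof}

By Prop.~\ref{prop:nonat}, having an extension system is thus strictly weaker than having a natural $\tau$.

\subsection{Monotone and Non-Iterative Logics}

Call an implication $\alpha\to\beta$ \emph{conjunctive} if $\alpha$ and $\beta$ are built with $\wedge,\vee,\top,\bot$ from proposition letters and formulae $\heartsuit(\chi_1,\dots,\chi_n)$, where each $\chi_j$ is $\top$, $\bot$ or a conjunction of letters. Examples are
\[
\Box(p\wedge q)\to\Box p,\qquad
\Box p\wedge\Box q\to\Box(p\wedge q),\qquad
\Box p\to p,\qquad
\Box p\wedge\Diamond q\to\Diamond(p\wedge q).
\]
A formula is \emph{non-iterative} if no modality occurs in the scope of another.

\begin{lemma}\label{lem:ax}
A conjunctive implication that is valid in the algebra of admissible upsets of $E$ is valid in $E_\U$. If $E$ is discretely ordered, the same holds for all non-iterative formulae.
\end{lemma}
\begin{proof}
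Given a valuation $v$ on $E_\U$, define admissible valuations by $v_g(p)=v(p)^g$. We claim that a point satisfies $\alpha$ under $v$ iff it satisfies $\alpha$ under almost all $v_g$, and likewise for $\beta$. For letters this is Lem.~\ref{lem:limit}(i). For modal formulae it is the definition of $\heartsuit_\U$, since $D\mapsto D^g$ preserves $\emptyset$, $E$ and binary intersections. The claim passes through the lattice connectives because $\U$ is an ultrafilter. The first statement follows.

In the discrete case $D\mapsto D^g$ is a Boolean homomorphism, and the claim also passes through the outer Boolean connectives.
\end{proof}

An ultrapower of an algebra validates the same formulae as the algebra. Discreteness is expressed by $p\vee\neg p$ and is inherited by ultrapowers. So both classes in the next theorem are stable, and Thm.~\ref{thm:elem} applies.

\begin{theorem}\label{thm:ax}
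Let $\F$ be the class of neighbourhood frames that validate a set of conjunctive implications, or the class of discrete neighbourhood frames that validate a set of non-iterative formulae. A class that is elementary relative to $\F$ is axiomatic relative to $\F$ iff it reflects limit extensions and is closed under disjoint unions, generated subframes and p-morphic images.
\end{theorem}

The first case includes the intuitionistic monotone frames of~\cite[Sec.~4.1]{dG}. The second removes the monotonicity assumption of~\cite{Yam}, with limit extensions in place of the ultrafilter extensions used there. Lem.~\ref{lem:ax} also shows that every class of CIN-frames axiomatised by conjunctive implications meets the hypothesis of Thm.~\ref{thm:cin}.

\subsection{Fischer Servi's Logic}

For normal unary modalities the choice of approximation disappears, and we recover the familiar constructions.

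\begin{definition}[\cite{FS,Sim}]
An \emph{IK-frame} is a poset $X$ with a relation $R$ such that:
\begin{enumerate}[(F1)]
\item if $x\le x'$ and $xRy$, then $x'Ry'$ for some $y'\ge y$;
\item if $xRy$ and $y\le y'$, then $x'Ry'$ for some $x'\ge x$.
\end{enumerate}
Put $S[x]=\bigcup_{x'\ge x}R[x']$, which is an upset by (F2). The modalities are $\Box a=\{x\mid S[x]\subseteq a\}$ and $\Diamond a=\{x\mid R[x]\cap a\ne\emptyset\}$.
\end{definition}

A \emph{morphism} of IK-frames is a p-morphism $f$ with
\[
f[S[x]]=S'[f(x)]\qquad\text{and}\qquad\down f[R[x]]=\down R'[f(x)]
\]
for all $x$. An upset is determined by the upsets that contain it, and a downset by the upsets that meet it. So these are exactly the morphisms of the underlying neighbourhood frames. We use them to define p-morphic images. A generated subframe is the restriction to an upset closed under $R$. Disjoint unions and ultrapowers are the ordinary ones for relational structures.

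The \emph{prime filter extension} of an IK-frame $\X$ is $\pf\X^+$ with the relation
\[
pRq\quad\text{iff}\quad\text{for all $a\in\X^+$: $\Box a\in p$ implies $a\in q$, and $a\in q$ implies $\Diamond a\in p$.}
\]

\begin{lemma}\label{lem:ik}
Let $\X$ be an IK-frame.
\begin{enumerate}[(i)]
\item Each limit ultrapower of $\X^\circ$ underlies the corresponding ordinary ultrapower of $\X$.
\item Each generated subframe or p-morphic image of $\X^\circ$ underlies, up to isomorphism, a generated subframe or p-morphic image of $\X$, respectively.
\item The prime filter extension of $\X$ is an IK-frame, and every limit extension of $\X^\circ$ underlies it.
\end{enumerate}
\end{lemma}

The proof is in the appendix.

\begin{theorem}\label{thm:ik}
Let $\K$ be a class of IK-frames that is closed under ultrapowers or under prime filter extensions. For instance, $\K$ may be defined by first-order sentences in $\le$ and $R$. Then $\K$ is axiomatic iff it reflects prime filter extensions and is closed under disjoint unions, generated subframes and p-morphic images.
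\end{theorem}
\begin{proof}
By Lem.~\ref{lem:ik}, the neighbourhood frames that underlie IK-frames form a stable class $\F$. If two IK-frames have the same underlying neighbourhood frame, the identity is a morphism between them. So under either side of the equivalence, membership of $\X$ in $\K$ depends only on $\X^\circ$. Lem.~\ref{lem:ik} now translates the statement into Thm.~\ref{thm:elem} for $\{\X^\circ\mid\X\in\K\}\subseteq\F$.
\end{proof}

%==========================================================
\section{Conclusions}

Dualising Birkhoff's theorem does not require functorial prime filter extensions. It is enough to extend one subalgebra and one quotient at a time, and approximations make this possible for arbitrary operations. We close with two limits of our results.

\begin{description}
\item[Other functors.] Limit frames need not underlie $T$-frames, and some functors have no extension system (Exm.~\ref{exm:sharp}). For those functors we have only Thm.~\ref{thm:free}, whose closure condition refers to neighbourhood frames and internal sets. We have no intrinsic criterion for the existence of an extension system.
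\item[Fewer extensions.] Thm.~\ref{thm:gt} asks that $\K$ contain all extensions of its members. By Prop.~\ref{prop:counter}, one arbitrary extension satisfying (E1) for each member is not enough. We do not know whether one \emph{limit} extension for each member would suffice.
\end{description}

%==========================================================
\appendix
\section{Omitted proofs}

\begin{proof}[Proof of Proposition~\ref{prop:nonat}]
Let $B$ be the algebra of clopen subsets of the one-point compactification $\omega\cup\{\infty\}$, which we identify with $\pf B$. Let $A_1$ consist of the clopen sets that do not separate any pair $2n,2n+1$. Let $A_2$ consist of those that do not separate any pair $2n+1,2n+2$. The dual $\pi_j\colon\pf B\to\pf A_j$ of the inclusion is the quotient map that identifies these pairs. A set in $A_1\cap A_2$ contains all of $\omega$ or none of it, so $A_1\cap A_2=\{\bot,\top\}$.

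Put $x_1=0$ and $x_2=\infty$, and let
\[
Q=\{a\in A_1\mid x_1\in a\}\cup\{a\in A_2\mid x_2\in a\}.
\]
Then $Q\cap A_j=e_j^{-1}(\{\top\})$, where $e_j\colon A_j\to 2$ is evaluation at $x_j$. Apply (ii) to the inclusion $A_j\to B$ and to $e_j$, and then (i) to the algebra $2$. For every $D\subseteq\pf A_j$ this gives
\[
\pi_j^{-1}(D)\in W_B(Q)\quad\text{iff}\quad D\in W_{A_j}(Q\cap A_j)\quad\text{iff}\quad\pi_j(x_j)\in D.
\]
Take $D=\pi_j[\omega]$, so that $\pi_j^{-1}(D)=\omega$. For $j=1$ we get $\omega\in W_B(Q)$, and for $j=2$ we get $\omega\notin W_B(Q)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sat}]
Let $\kappa\ge|\Z^+|$ be infinite. There is an ultrafilter $\mu$ for which all ultrapowers of structures in a countable language are $\kappa^+$-saturated~\cite[Thms.~6.1.4 and~6.1.8]{CK}. Apply this to $(Z,\wp Z,\in)$ and put $E=Z^I/\mu$. Then any family of at most $\kappa$ internal sets with the finite intersection property has a common point.

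Write $b^*=b^I/\mu$. The map $b\mapsto b^*$ is the diagonal embedding of $\Z^+$ into its ultrapower. So each $f(y)$ is a prime filter, $f$ is monotone, and $f^{-1}(\theta(b))=b^*$. It follows that preimages of clopen sets are internal, and that $f^{-1}$ is a homomorphism on clopen upsets.

Let $M$ be internal and let $p$ lie in the closure of $f[M]$. The family consisting of $M$, the sets $b^*$ for $b\in p$, and the sets $E\setminus b^*$ for $b\notin p$ has the finite intersection property. A common point $y$ satisfies $y\in M$ and $f(y)=p$. So $f[M]$ is closed.

If $\theta(a)\setminus\theta(b)$ is nonempty, then $a\not\subseteq b$, so $a^*\setminus b^*$ is nonempty. Hence the closed set $f[E]$ is dense, and $f$ is surjective.

Finally, suppose $f(y)\subseteq q$, and let $a\in q$ and $b\notin q$. Then $a\to b\notin f(y)$, so $\up y$ meets $a^*\setminus b^*$. Thus $q$ lies in the closure of $f[\up y]$. This set is closed, so $q\in f[\up y]$ and $f$ is a p-morphism.
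\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ik}]
We use the following consequence of Lem.~\ref{lem:limit}(i), for a point $x$ and a closed set $C$ in a space. If $x\in\Box a\Leftrightarrow C\subseteq a$ holds for all admissible upsets $a$, then it holds for all upsets in every limit frame. The same is true of $x\in\Diamond a\Leftrightarrow C\cap a\ne\emptyset$.

(i) The ordinary ultrapower is an IK-frame by \L o\'s's theorem. Its sets $S[y]$ and $R[y]$ are internal, and they represent $\Box$ and $\Diamond$ on internal upsets. So they represent them on all upsets of the limit frame.

(ii) Suppose an upset $Y\subseteq X$ carries a generated subframe of $\X^\circ$. The upsets $X$ and $Y$ have the same trace on $Y$, hence so do $\Box X=X$ and $\Box Y$. Thus $S[y]\subseteq Y$ for all $y\in Y$. So $Y$ is closed under $R$, and the restriction of $\X$ to $Y$ is an IK-frame. Its operations are the traces of those of $\X$, as are those of the given subframe.

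Next let $f\colon\X^\circ\to\mathfrak W$ be a surjective morphism. For $w=f(x)$ put
\[
S'[w]=f[S[x]],\qquad Q'[w]=\down f[R[x]].
\]
For every upset $D$ of $\mathfrak W$, we have $w\in\Box D$ iff $S'[w]\subseteq D$, and $w\in\Diamond D$ iff $Q'[w]$ meets $D$. Since $S'[w]$ is an upset and $Q'[w]$ a downset, these equivalences determine them. In particular they do not depend on $x$. Moreover, $w\le w'$ implies $S'[w']\subseteq S'[w]$ and $Q'[w]\subseteq Q'[w']$, because $\Box D$ and $\Diamond D$ are upsets.

Let $R'=S'\cap Q'$. Then $f[R[x]]\subseteq R'[f(x)]$ for all $x$, and therefore
\[
\down R'[w]=Q'[w],\qquad\bigcup_{w'\ge w}R'[w']=S'[w].
\]
For $w\le w'$ the first equation gives $R'[w]\subseteq Q'[w']=\down R'[w']$, which is (F1). The second gives (F2), as $S'[w]$ is an upset containing $R'[w]$. Together they show that $\mathfrak W$ underlies the IK-frame with relation $R'$.

(iii) For $p\in\pf\X^+$ put
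\[
S'[p]=\{q\mid\forall a\,(\Box a\in p\Rightarrow a\in q)\},\qquad
Q'[p]=\{q\mid\forall a\,(a\in q\Rightarrow\Diamond a\in p)\}.
\]
These are a closed upset and a closed downset. In $\X^+$ the operation $\Box$ preserves finite meets and $\Diamond$ preserves finite joins. By the prime filter theorem, $\Box a\in p$ iff $S'[p]\subseteq\theta(a)$, and $\Diamond a\in p$ iff $Q'[p]$ meets $\theta(a)$. Hence $S'$ and $Q'$ represent the operations of every limit extension of $\X^\circ$.

By Prop.~\ref{prop:ultra} and (i), such an extension is a p-morphic image of the neighbourhood frame underlying an IK-frame. By the proof of (ii), it underlies the IK-frame with relation $S'\cap Q'$. That is the prime filter extension of $\X$.
\end{proof}

\end{document}
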